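\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\eproof}{\hfill$\Box$\medskip}
\newcommand{\F}{\mathcal F}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Exact Convergence Rates and Overshoot in Linear Stochastic Approximation Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the algorithm $h_{k+1}=h_k+k^{-\chi}(b_k-A_kh_k)$ with $\chi\in(0,1)$ and symmetric, positive semidefinite $A_k$. A pathwise error bound is proved in which the $A_k$ need not have a limiting average and $k^{-\chi}\|A_k\|$ may be unbounded. When $k^{-\chi}\|A_k\|\le1$ eventually, the bound is two-sided and the hypotheses on $\{A_k\}$ are necessary. The bound yields exact almost sure exponents in two regression models. For linear processes with tail index $\alpha$ and memory parameter $\sigma$, the known exponent $(\chi-\frac1\alpha)\wedge(\chi+2\sigma-2)$ is replaced by $(\chi-\frac1\alpha)\wedge\frac\chi2\wedge\chi(2\sigma-1)$ for all $\chi>\frac1\alpha$. Neither this exponent nor this range can be improved. For independent data the exponent is found for every $\chi$. If the observation noise is no heavier than the regressors, the algorithm converges down to $\chi=\frac2{3\alpha}$, two thirds of the Marcinkiewicz threshold.
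\end{abstract}

\section{Introduction}

Many recursive methods in adaptive filtering, identification and learning are linear stochastic approximation algorithms (see \cite{BMP}, \cite{SK}). The standard example is a regression
\begin{equation}\label{obs}
y_{k+1}=x_k^Th+\epsilon_k,\qquad k=1,2,\dots,
\end{equation}
whose parameter $h\in\mathbb R^d$ is estimated by
\begin{equation}\label{alg}
h_{k+1}=h_k+\mu_k(b_k-A_kh_k),\qquad \mu_k=k^{-\chi},\quad \chi\in(0,1),
\end{equation}
with $A_k=x_kx_k^T$ and $b_k=y_{k+1}x_k$. We ask how fast $h_n$ approaches $h$ along almost every path when the data have heavy tails, long-range dependence or both.

Kouritzin and Sadeghi \cite[Theorem 1]{KS} proved the following for arbitrary symmetric, positive semidefinite $A_k$. If $A$ is positive definite, $0\le\gamma<\chi$,
\begin{equation}\label{KScond}
\frac1{n^\chi}\sum_{k=1}^n(A_k-A)\to0\quad\mbox{and}\quad
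\frac1{n^{\chi-\gamma}}\sum_{k=1}^n(b_k-A_kh)\to0,
\end{equation}
then $|h_n-h|=o(n^{-\gamma})$. Their converse starts from the rate $o(n^{\chi-1})$ and recovers only the case $\gamma=0$ of the second condition. They applied the theorem to linear processes whose coefficients decay like $|l|^{-\sigma}$ and whose squared innovations have tail index $\alpha\in(1,2)$. This gave every $\gamma\ge0$ with
\begin{equation}\label{KSrate}
\gamma<\Big(\chi-\frac1\alpha\Big)\wedge(\chi+2\sigma-2).
\end{equation}
Convergence was thus guaranteed when $\chi$ exceeds the \emph{Marcinkiewicz threshold} $\frac1\alpha\vee(2-2\sigma)$.

Condition (\ref{KScond}) asks too much in two ways. First, it involves the whole past, while the algorithm at time $n$ remembers only about $n^\chi$ observations. Second, it forces $\mu_k\|A_k\|\to0$. Yet a step with large $\mu_k\|A_k\|$, which we call an \emph{overshoot}, only multiplies the current error, and that error may be small enough to absorb it. Theorem \ref{main} below deals with both points. It bounds the error by a noise average over a window of length $n^\chi$, times the amplification caused by later overshoots. It contains the rate theorem of \cite{KS} and has three further consequences.
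\begin{enumerate}
\item If there are finitely many overshoots, we characterize the sequences $\{A_k\}$ for which the window averages of the noise determine the rate. No limit matrix $A$ is involved.
\item For linear processes, the term $\chi+2\sigma-2$ in (\ref{KSrate}) can be replaced by $\frac\chi2\wedge\chi(2\sigma-1)$, and this is exact. Long memory slows the algorithm but does not prevent convergence when $\chi>\frac1\alpha$. When $\chi<\frac1\alpha$, the iterates can exceed every power of $n$.
\item For independent data we find the exact exponent for all $\chi\in(0,1)$. If $|x_k|^2$ has tail index $\alpha$ and $\epsilon_k$ is no heavier than $x_k$, it is $\frac\chi2\wedge(\frac{3\chi}2-\frac1\alpha)$. For $\frac2{3\alpha}<\chi<\frac1\alpha$ the algorithm therefore converges almost surely, although $\limsup_k\mu_k\|A_k\|=\infty$.
\end{enumerate}

We now place these results among earlier ones. Window conditions on the noise are due to Kushner and Clark \cite{KC}. Chong, Wang and Kulkarni \cite{CWK} showed that conditions of this kind are necessary and sufficient for a prescribed rate. Kouritzin \cite{K96} and Tadi\'c \cite{Ta} transferred convergence and rates from averages of the coefficients to the algorithm, and \cite{Ta} allows non-symmetric matrices and general gains. These works are built around a fixed matrix $A$. Our Corollary \ref{cor} is a statement of their type, and we do not claim the window criterion as a new idea. The link between persistent excitation and exponential stability is also classical (\cite{MN}, \cite{WM}, \cite{Guo}), and Lemma \ref{contract} is a form of the usual argument. The main new ingredients are the treatment of overshoots, a window law for products of long-memory processes, and the matching lower bounds.

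On the probabilistic side, the exponent $\frac\chi2$ for light-tailed martingale noise is well known (see Pelletier \cite{Pe}). Wang et al.\ \cite{WGZ} obtained moment rates under infinite variance, and Anantharam and Borkar \cite{AB} proved convergence results under long-range dependent and heavy-tailed noise. The closest recent papers are \cite{CYOB} and \cite{NNNM}. Chandak et al.\ \cite{CYOB} give moment bounds for gains of order $1/k$ and additive noise that is either heavy-tailed or long-range dependent. Nguyen et al.\ \cite{NNNM} prove almost sure convergence of nonlinear algorithms when the martingale noise has $p$ moments and $\chi>1/p$. They also show that this range is optimal over their class. There a single $p$ governs both the additive and the multiplicative noise. For (\ref{alg}), Theorem \ref{indep} shows that $\chi>1/p$ is not needed for the multiplicative part when the additive part is lighter, and it identifies the true threshold and rate.

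We keep to the linear, symmetric setting of \cite{KS}. In the random models we determine exponents only. Logarithmic corrections, and convergence at the critical values of $\chi$, are not addressed.

Section 2 states the results. Section 3 gives the strong laws for window sums that are needed to apply them, and Section 4 works out examples. Theorem \ref{main} is proved in Section 5 and the other two theorems in Section 6. Technical lemmas are collected in the Appendix.

\section{Notation and Theoretical Results}

\subsection{Notation List}
$|x|$ is the Euclidean norm, $\|B\|$ the operator norm and $\|X\|_s=(E|X|^s)^{1/s}$.\\
$\lambda_{\min}(B)$ is the least eigenvalue of a symmetric matrix $B$.\\
$a\vee b$ and $a\wedge b$ are the maximum and minimum, and $1/\infty=0$.\\
$c$ and $C$ without subscripts are positive constants that may change from line to line.\\
$f\ll g$ means $|f|\le Cg$, with $C$ independent of the running indices.\\
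$t_n=\sum_{k=1}^{n-1}\mu_k$.\\
$\Phi(n,m)=(I-\mu_{n-1}A_{n-1})\cdots(I-\mu_mA_m)$ for $m<n$, and $\Phi(n,n)=I$.\\
$W_n^T=\{k\in\mathbb N:\ n-Tn^\chi\le k<n\}$ and $W_n=W_n^1$, for $n\ge2$ and $T>0$.\\
$\Delta_n(u)=n^{-\chi}\max_{m\in W_n}\big|\sum_{k=m}^{n-1}u_k\big|$, with $\|\cdot\|$ in place of $|\cdot|$ for matrices.

\medskip
The window $W_n$ has $\lfloor n^\chi\rfloor$ elements, so $\sum_{k\in W_n}\mu_k\ge\frac12$. For fixed $T$, $k/n\to1$ uniformly in $k\in W_n^T$. A \emph{rate} is a positive sequence with $r_{n+1}/r_n=1+o(n^{-\chi})$. For example, $n^\gamma$ is a rate for every real $\gamma$.

\subsection{Main Results}
The first theorem is deterministic. Throughout, the $A_k$ are symmetric and positive semidefinite, $h_1$ and $h$ are fixed vectors, and $\{h_k\}$ solves (\ref{alg}). With $\nu_k=h_k-h$ and $z_k=b_k-A_kh$,
\begin{equation}\label{err}
\nu_{k+1}=(I-\mu_kA_k)\nu_k+\mu_kz_k .
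\end{equation}
Let $S=\{k:\mu_k\|A_k\|>1\}$ be the set of overshoots. We use a boundedness condition and an excitation condition, both imposed off $S$:
\begin{align}
&\sup_n\ \frac1{n^\chi}\sum_{k\in W_n\setminus S}\|A_k\|<\infty,\tag{B}\\
&\liminf_{n\to\infty}\ \lambda_{\min}\Big(\frac1{n^\chi}\sum_{k\in W_n^T\setminus S}A_k\Big)>0\quad\mbox{for some }T\ge1.\tag{E}
\end{align}
Given $\kappa>0$ and $K\ge1$, the \emph{amplification} $\Lambda_m$ after time $m$ is defined by
\begin{equation}\label{amp}
\Gamma_{n,m}=e^{-\kappa(t_n-t_m)}\prod_{k\in S,\ m\le k<n}K\mu_k\|A_k\|,\qquad
\Lambda_m=\sup_{n\ge m}\Gamma_{n,m}\in[1,\infty].
\end{equation}

\begin{theorem}\label{main}
{\bf a)} Suppose (B) and (E) hold. There are constants $\kappa$, $K$ and $C$, depending only on $\chi$ and $\{A_k\}$, with the following property. If $\Lambda_1<\infty$, then for every rate $\{r_n\}$
\[
\limsup_{n\to\infty}r_n|h_n-h|\le C\limsup_{n\to\infty}r_n\Lambda_n\Delta_n(z).
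\]
{\bf b)} Suppose (B) and (E) hold and $S$ is finite. Then, for a constant $C$ of the same kind and every rate $\{r_n\}$,
\[
C^{-1}\limsup_{n\to\infty}r_n\Delta_n(z)\le\limsup_{n\to\infty}r_n|h_n-h|\le C\limsup_{n\to\infty}r_n\Delta_n(z).
\]
{\bf c)} Conversely, suppose $S$ is finite and that, for all $h_1$ and $\{b_k\}$, $h_n\to h$ is equivalent to $\Delta_n(z)\to0$. Then (B) and (E) hold.
\end{theorem}

In part a), $\Delta_n(z)$ involves only times before $n$, and $\Lambda_n$ only times from $n$ on. This separation is what makes the bound sharp for independent data.

\begin{corollary}\label{cor}
If $\Delta_n(\{A_k-A\})\to0$ for a positive definite $A$, then Theorem \ref{main} b) applies. In particular, for every real $\gamma$, $|h_n-h|=o(n^{-\gamma})$ if and only if $\Delta_n(z)=o(n^{-\gamma})$.
\end{corollary}
\proof Since $\mu_n\|A_{n-1}-A\|\le\Delta_n(\{A_k-A\})$, the set $S$ is finite. Also $n^{-\chi}\sum_{k\in W_n}A_k\to A$. This gives (E), and it gives (B) because $\|A_k\|\le\operatorname{tr}A_k$.\eproof

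\begin{remark}
A window sum is a difference of two partial sums. Hence (\ref{KScond}) implies $\Delta_n(\{A_k-A\})\to0$ and $\Delta_n(z)=o(n^{-\gamma})$, and \cite[Theorem 1 a)]{KS} follows. Neither half of (\ref{KScond}) is needed. For instance, $A_k=(2+\sin\log k)I$ has no limiting average but is covered by Theorem \ref{main} b).
\end{remark}

For random data we measure the speed by the \emph{exponent}
\[
\gamma_*=\sup\{\gamma\in\mathbb R:\ |h_n-h|=O(n^{-\gamma})\}\in[-\infty,\infty].
\]
Thus $h_n\to h$ if $\gamma_*>0$, and $\{h_n\}$ is unbounded if $\gamma_*<0$. In the model (\ref{obs}) we always take $A_k=x_kx_k^T$ and $b_k=y_{k+1}x_k$, so that $z_k=x_k\epsilon_k$.

\begin{theorem}\label{linear}
Let $\{(\xi_l,\zeta_l)\}_{l\in\mathbb Z}$ be i.i.d.\ pairs of zero-mean random vectors, with
\[
\alpha=\sup\{p:E|\xi_0|^{2p}+E|\zeta_0|^{2p}<\infty\}>1,\qquad
\beta=\sup\{q:E(|\xi_0||\zeta_0|)^q<\infty\}\ge\alpha .
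\]
In (\ref{obs}) let
\[
x_k=\sum_{l\in\mathbb Z}C_{k-l}\xi_l,\qquad \epsilon_k=\sum_{l\in\mathbb Z}\overline C_{k-l}\zeta_l,\qquad
\|C_l\|+\|\overline C_l\|\ll(1+|l|)^{-\sigma},
\]
where $\sigma\in(\frac12,1]$, $E[x_0x_0^T]$ is positive definite and $E[x_0\epsilon_0]=0$. Put $H=\frac12\vee(2-2\sigma)$.

\noindent{\bf a)} If $\chi>\frac1\alpha$, then almost surely
\begin{equation}\label{linrate}
\gamma_*\ge\Big(\chi-\frac1\beta\Big)\wedge\chi(1-H)>0 .
\end{equation}
For the next two parts let all variables be scalar, with $C_l=\overline C_l=c_l:=(1+l)^{-\sigma}$ for $l\ge0$ and $C_l=\overline C_l=0$ for $l<0$. Assume that $E\zeta_0^2>0$ and that the law of $(\xi_0,\zeta_0)$ is invariant under a change of sign of either coordinate.

\noindent{\bf b)} If $\chi>\frac1\alpha$, the first inequality in (\ref{linrate}) is almost surely an equality.

\noindent{\bf c)} If $|\zeta_0|\ge1$ and $E|\xi_0|^{2p}=\infty$ for some $p<\frac1\chi$, then $\gamma_*=-\infty$ almost surely.
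\end{theorem}

\begin{remark}
The model of \cite[Theorem 2]{KS} is the case $\xi_l=\zeta_l$ of part a), where $\beta=\alpha$. We have $\chi(1-H)=\frac\chi2\wedge\chi(2\sigma-1)$ and $\chi(2\sigma-1)=\chi+2\sigma-2+(1-\chi)(2-2\sigma)$. So, for $\alpha\in(1,2)$, (\ref{linrate}) is strictly better than (\ref{KSrate}) whenever long memory is the binding term there. The decoupling found in \cite{KS} survives, in that tails and memory enter only through a minimum. Taking $|\xi_0|=|\zeta_0|\ge1$ Pareto, with independent random signs, in b) and c) shows that neither the exponent nor the threshold $\frac1\alpha$ can be improved for any $(\alpha,\sigma)$.
\end{remark}

Without memory, the threshold $\frac1\alpha$ can be crossed. For $p,q\in(1,\infty]$ define
\begin{equation}\label{G}
G(p,q)=\min\Big\{\chi-\frac1q,\ \ \frac\chi2,\ \ 2\chi-\frac{\chi}{q\wedge2}-\frac1p\Big\}.
\end{equation}

\begin{theorem}\label{indep}
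Let $\chi\in(0,1)$ be arbitrary.

\noindent{\bf a)} Suppose $(A_k,z_k)$ is adapted to a filtration $\{\F_k\}$. Suppose also that, for constants $p,q\in(1,\infty)$, $\lambda>0$ and $L<\infty$,
\[
E[A_k|\F_{k-1}]\ge\lambda I,\quad E[\|A_k\|^p|\F_{k-1}]\le L,\quad
E[z_k|\F_{k-1}]=0,\quad E[|z_k|^q|\F_{k-1}]\le L .
\]
Then $\gamma_*\ge G(p,q)$ almost surely.

\noindent{\bf b)} In (\ref{obs}) let $\{x_k\}$ and $\{\epsilon_k\}$ be independent i.i.d.\ sequences, with $E[x_1x_1^T]$ positive definite, $E\epsilon_1=0$ and $P(\epsilon_1\ne0)>0$. Suppose
\[
\alpha=\sup\{p:E|x_1|^{2p}<\infty\}>1,\qquad \beta=\sup\{q:E|\epsilon_1|^q<\infty\}>1 .
\]
If $\beta<2$, suppose also that $P(|\epsilon_1|>t)=t^{-\beta+o(1)}$ as $t\to\infty$. Then $\gamma_*=G(\alpha,\beta)$ almost surely.
\end{theorem}

\begin{remark}
Write $\rho=\chi-\frac\chi{\beta\wedge2}$. The last term of $G(\alpha,\beta)$ is $\rho-(\frac1\alpha-\chi)$. It describes an error of ordinary size $n^{-\rho}$ being hit by the largest overshoot, which has size $n^{1/\alpha-\chi}$. When this term is the minimum and $\beta<2$, the losses due to the two heavy tails add, so they do not decouple. The critical value of $\chi$ is
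\[
\frac1\beta\ \vee\ \frac1{\alpha\,\big(2-\frac1{\beta\wedge2}\big)} .
\]
It is smaller than $\frac1\alpha$ whenever $\beta>\alpha$, and it equals $\frac2{3\alpha}$ when $\beta\ge2\alpha$.
\end{remark}

\section{Strong Laws of Large Numbers for Window Sums}

To use Theorem \ref{main} we need the almost sure size of $\Delta_n$. For i.i.d.\ summands this is the theory of delayed sums of Chow \cite{Ch} and Lai \cite{Lai}. The martingale version below is routine.

\begin{proposition}\label{mart}
Let $\{u_k\}$ be martingale differences with $E[|u_k|^q|\F_{k-1}]\le L$ for some $q>1$. Then $\Delta_n(u)=o(n^{-\gamma})$ a.s.\ for all $\gamma<(\chi-\frac1q)\wedge\frac\chi2$.
\end{proposition}
\proof Choose $\theta$ with $\frac1q\vee\frac\chi2<\theta<\chi-\gamma$. Apply Lemma \ref{tails} i) and Lemma \ref{dyadic} to each coordinate.\eproof

Marcinkiewicz laws for the full partial sums of products of linear processes were proved in \cite{KS2} and \cite{KP}. They normalize by a power of $n$ that is at least $n^H$. In a window, the effect of memory is only $(n^\chi)^H$.

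\begin{proposition}\label{prod}
Let $\{(\xi_l,\zeta_l)\}$ be i.i.d.\ pairs of real, zero-mean variables. Suppose $E|\xi_0|^{2p}+E|\zeta_0|^{2p}<\infty$ and $E|\xi_0\zeta_0|^q<\infty$, where $p>\frac1\chi$ and $q>1$. Let $|c_l|+|\bar c_l|\ll(1+|l|)^{-\sigma}$ with $\sigma\in(\frac12,1]$, and put
\[
u_k=\Big(\sum_lc_{k-l}\xi_l\Big)\Big(\sum_m\bar c_{k-m}\zeta_m\Big).
\]
Then $\Delta_n(\{u_k-Eu_0\})=o(n^{-\gamma})$ a.s.\ for all $\gamma<(\chi-\frac1q)\wedge\chi(1-H)$.
\end{proposition}
\proof Lowering $\sigma$ weakens the hypothesis, and $H$ is continuous in $\sigma$. We may therefore assume $\sigma<\frac34$, so that $H=2-2\sigma$. Fix $\theta$ with $\frac1q\vee\chi H<\theta<\chi-\gamma$. Let $J$ be an interval of $\ell\le n^\chi$ integers and put $a_{lm}=\sum_{k\in J}c_{k-l}\bar c_{k-m}$. Then
\begin{equation}\label{split}
\sum_{k\in J}(u_k-Eu_0)=\sum_la_{ll}(\xi_l\zeta_l-E\xi_0\zeta_0)+\sum_{l\ne m}a_{lm}\xi_l\zeta_m .
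\end{equation}
By Lemma \ref{dyadic} it suffices to show that each sum on the right exceeds $Cn^\theta$ in modulus with probability $\ll\ell n^{-1-\delta}$, for some $\delta>0$. We may restrict $l,m$ to $[-R,R]$. Indeed, the bounds below do not depend on $R$, and the restricted version of (\ref{split}) converges in $L^1$ as $R\to\infty$.

Since $2\sigma>1$, we have $|a_{ll}|\ll1$ and $\sum_l|a_{ll}|\ll\ell$. So Lemma \ref{tails} i) handles the first sum.

For the second, let $\iota_l^2=\sum_m(a_{lm}^2+a_{ml}^2)$, $g(j)=(1+|j|)^{-\sigma}$ and $\varphi(j)=(1+|j|)^{1-2\sigma}$. From $\sum_mg(m)g(m+j)\ll\varphi(j)$ we get
\[
\iota_l^2\ll\sum_{k,k'\in J}g(k-l)\,g(k'-l)\,\varphi(k-k').
\]
Summing over $l$ gives $\sum_l\iota_l^2\ll\sum_{k,k'\in J}\varphi(k-k')^2\ll\ell^{2H}$. Young's convolution inequality with exponents $\frac43,\frac43,2$ gives, uniformly in $l$,
\[
\iota_l^2\ll\Big(\sum_{k\in J}g(k-l)^{4/3}\Big)^{3/2}\Big(\sum_{|j|<\ell}\varphi(j)^2\Big)^{1/2}
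\ll\ell^{\frac32-2\sigma}\,\ell^{\frac32-2\sigma}=\ell^{2H-1}.
\]
Hence $\sum_l\iota_l^{2p}\ll\ell^{1+p(2H-1)}\le\ell\,n^{\chi p(2H-1)}$. Apply Lemma \ref{tails} ii) with $y=Cn^{\chi H}$ and $v=n^{(\theta-\chi H)/2}$. The probability in question is then $\ll\ell n^{-\chi p}+e^{-cv}$, which is enough because $\chi p>1$.\eproof

\section{Examples}

\subsection{Heavy-tailed case}
\begin{example}\rm
Examples 1 and 2 of \cite{KS} simulate (\ref{obs}) with independent regressors and noise whose densities decay like $t^{-\tau}$. Here $2\alpha=\beta=\tau-1$, and Theorem \ref{indep} b) gives
\[
\gamma_*=\frac\chi2\wedge\Big(\frac{3\chi}2-\frac1\alpha\Big).
\]
By comparison, (\ref{KScond}) requires $\chi\ge\frac1\alpha$ and $\gamma<\chi-\frac12$. The table is computed from these formulas.
\begin{center}
\begin{tabular}{lccc}
\hline\hline
$\tau$&3.5&4&4.5\\ \hline
Marcinkiewicz threshold $1/\alpha$&0.800&0.667&0.571\\
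True threshold $2/(3\alpha)$&0.533&0.444&0.381\\
$\gamma_*$ at $\chi=0.55$ (not covered by (\ref{KScond}))&0.025&0.158&0.254\\
$\gamma_*$ at $\chi=0.85$ ((\ref{KScond}) gives $0.35$)&0.425&0.425&0.425\\
\hline\hline
\end{tabular}
\end{center}
The smallest gain exponent simulated in those examples is $0.55$. So the algorithm converges for every $\chi<1$ in their tables, including the values below the Marcinkiewicz threshold, for which the simulations were inconclusive.
\end{example}

\subsection{Heavy tails with long-range dependence}
\begin{example}\rm
Take $\sigma=0.65$ and $\alpha=\beta=\frac53$ in Theorem \ref{linear}. The bound (\ref{KSrate}) needs $\chi>0.7$ and gives $\chi-0.7$. Theorem \ref{linear} needs only $\chi>0.6$ and gives $(\chi-0.6)\wedge0.3\chi$. At $\chi=0.9$ the two values are $0.2$ and $0.27$.

Now take $0.4<\chi<0.6$, with regressors and noise whose tails are those of $\xi_0$. Independent data give convergence by Theorem \ref{indep} b), while the process of Theorem \ref{linear} c) exceeds every power of $n$. The reason is that a moving average turns one large innovation into a long run of consecutive overshoots.
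\end{example}

\section{The proof of Theorem \ref{main}}

\noindent{\bf Part a) Step 1:} Stability between overshoots.\\
For large $n$, $W_n^T$ is covered by a bounded number of ordinary windows. So (B) and (E) provide $N$, $B$ and $\lambda>0$ such that, for $n\ge N$,
\[
\sum_{k\in W_n^T}\mu_k\le2T,\qquad\sum_{k\in W_n^T\setminus S}\mu_k\|A_k\|\le B,\qquad
\sum_{k\in W_n^T\setminus S}\mu_kA_k\ge\lambda I .
\]
If such a window misses $S$, Lemma \ref{contract} shows that the product of the factors $I-\mu_kA_k$ over it has norm at most a fixed $\vartheta\in(0,1)$.

Now let $[m,n)$ miss $S$, so that each of its factors has norm at most one. Remove windows $W^T_{n'}$ from its right end for as long as $n'\ge N$ and the window fits. At least $(t_n-t_m-t_N-2T)/(2T)$ windows are removed. Defining $\kappa$ by $e^{-4\kappa T}=\vartheta$, we obtain a constant $K_0\ge1$ with
\begin{equation}\label{free}
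\|\Phi(n,m)\|\le K_0e^{-2\kappa(t_n-t_m)}\qquad\mbox{whenever }[m,n)\cap S=\emptyset .
\end{equation}

\step{Step 2:} Products containing overshoots.\\
For $k\in S$, the eigenvalues of $I-\mu_kA_k$ lie in $[1-\mu_k\|A_k\|,1]$, so $\|I-\mu_kA_k\|\le\mu_k\|A_k\|$. Let $s(n,m)$ be the number of points of $S$ in $[m,n)$. Apply (\ref{free}) to the $s(n,m)+1$ intervals that these points leave, and use $\mu_k\le1$. With $K=2K_0e^{2\kappa}$ in (\ref{amp}), this gives
\begin{equation}\label{allprod}
\|\Phi(n,m)\|\le K_02^{-s(n,m)}e^{-\kappa(t_n-t_m)}\Gamma_{n,m}\le K_02^{-s(n,m)}e^{-\kappa(t_n-t_m)}\Lambda_m .
\end{equation}

\step{Step 3:} The noise gathered in one block.\\
Let $l\in W_m$ and suppose that no point of $S$ lies strictly between $l$ and $m$. The case $l\in S$ is allowed. Put $F_k=\mu_k\Phi(m,k+1)$ and $Z_k=\sum_{j=k}^{m-1}z_j$. Summation by parts gives
\[
R(l,m):=\sum_{k=l}^{m-1}F_kz_k=F_lZ_l+\sum_{k=l+1}^{m-1}(F_k-F_{k-1})Z_k,
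\]
where
\[
F_k-F_{k-1}=\Phi(m,k+1)\big[(\mu_k-\mu_{k-1})I+\mu_{k-1}\mu_kA_k\big].
\]
Every $\Phi$ here has norm at most one, and $\mu_l\ll\mu_m$. Hence, by (B),
\begin{equation}\label{block}
|R(l,m)|\le\mu_l\Big(2+\sum_{l<k<m}\mu_k\|A_k\|\Big)\max_{l\le k<m}|Z_k|\ll\Delta_m(z).
\end{equation}

\step{Step 4:} Sum over blocks.\\
Fix $n\ge2$ and set $m_0=n$. While $m_i\ge2$, let $m_{i+1}$ be the largest element of $\{\min W_{m_i}\}\cup(S\cap[1,m_i))$. This sequence decreases to $1$, and Step 3 applies to each pair $(m_{i+1},m_i)$. By (\ref{err}),
\[
\nu_n=\Phi(n,1)\nu_1+\sum_i\Phi(n,m_i)R(m_{i+1},m_i).
\]
At each stage, either $m_{i+1}\in S$ or $t_{m_i}-t_{m_{i+1}}\ge\frac12$. Therefore
\[
2^{-s(n,m_i)}e^{-\frac\kappa2(t_n-t_{m_i})}\le\Big(\frac12\vee e^{-\kappa/4}\Big)^i,
\]
which is summable in $i$. From (\ref{allprod}) and (\ref{block}) we obtain
\begin{equation}\label{pointwise}
|\nu_n|\le K_0\Lambda_1e^{-\kappa t_n}|\nu_1|+C\max_{2\le m\le n}e^{-\frac\kappa2(t_n-t_m)}\Lambda_m\Delta_m(z).
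\end{equation}
Each $\Lambda_m\le\Lambda_1/\Gamma_{m,1}$ is finite. For any rate, $r_ne^{-\kappa t_n/2}$ eventually decreases to zero. Multiply (\ref{pointwise}) by $r_n$. The first term tends to zero, as does the term for each fixed $m$. For all large $m\le n$ we have $r_ne^{-\frac\kappa2(t_n-t_m)}\le r_m$. This proves a).

\step{Part b)} If $S$ is finite, then $\Lambda_1<\infty$ and $\Lambda_n=1$ for large $n$. So the upper bound is part a). For the lower bound, rewrite (\ref{err}) as
\begin{equation}\label{invert}
z_k=k^\chi(\nu_{k+1}-\nu_k)+A_k\nu_k .
\end{equation}
Summation by parts gives $|\sum_{k=m}^{n-1}k^\chi(\nu_{k+1}-\nu_k)|\le2n^\chi\max_{m\le k\le n}|\nu_k|$. Thus
\[
\Delta_n(z)\le\Big(2+\frac1{n^\chi}\sum_{k\in W_n}\|A_k\|\Big)\max_{k\in W_n\cup\{n\}}|\nu_k| .
\]
The first factor is bounded by (B), and $r_k/r_n\to1$ uniformly on $W_n$. The lower bound follows.

\step{Part c)} By (\ref{invert}), any sequence $\{\nu_k\}$ arises from some choice of $h_1$ and $\{b_k\}$.

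Suppose (B) fails. By taking traces, $\sum_{k\in W_n}\|A_k\|\le d\,\|\sum_{k\in W_n}A_k\|$. So there are $n_j\to\infty$, with the sets $W_{n_j}\cup\{n_j\}$ disjoint, and unit vectors $v_j$ such that
\[
B_j:=\Big|n_j^{-\chi}\sum_{k\in W_{n_j}}A_kv_j\Big|\to\infty .
\]
Let $\nu_k=v_j/B_j$ on $W_{n_j}\cup\{n_j\}$ and $\nu_k=0$ elsewhere. Then $\nu_k\to0$ but $\Delta_{n_j}(z)\ge1$, contrary to the hypothesis.

Suppose next that (B) holds and (E) fails. For each $j$ there are arbitrarily large $n_j$ and unit vectors $v_j$ with
\[
n_j^{-\chi}\sum_{k\in W^j_{n_j}}v_j^TA_kv_j\le\frac1j .
\]
Choose them so that $m_j:=\min W_{n_j}^j\ge n_j/2$ and $n_{j+1}\ge8n_j$. Let
\[
\nu_k=\frac{(k-m_j)\wedge(n_j-k)}{n_j-m_j}\,v_j\quad\mbox{for }m_j\le k\le n_j,
\]
and $\nu_k=0$ elsewhere. Then $\nu_k\not\to0$.

For large $n$, the window $W_n$ meets at most one interval $[m_j,n_j]$. If it meets none, then $\Delta_n(z)=0$. If it meets the $j$th, then $n_j/2\le n\le2n_j$, and $k^\chi|\nu_{k+1}-\nu_k|\le2/j$ on $W_n$. Since $|A_kv_j|^2\le\|A_k\|\,v_j^TA_kv_j$, the Cauchy--Schwarz inequality and (B) give
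\[
n^{-\chi}\sum_{k\in W_n}|A_k\nu_k|\ll j^{-1/2}.
\]
Hence $\Delta_n(z)\to0$ by (\ref{invert}), which is again a contradiction.\eproof

\section{The proofs of Theorems \ref{linear} and \ref{indep}}

\subsection{Theorem \ref{linear}}

\noindent{\bf Part a)} Take $p\in(\frac1\chi,\alpha)$. Each entry of $x_kx_k^T$ is a finite sum of products to which Proposition \ref{prod} applies with $q=p$. Hence $\Delta_n(\{A_k-EA_0\})\to0$ a.s. The proposition also applies to the entries of $z_k=x_k\epsilon_k$, with any $q\in(1,\beta)$. Corollary \ref{cor} now gives (\ref{linrate}).

\medskip
In the remaining parts, $\F_k=\sigma((\xi_l,\zeta_l):l\le k)$. We often use the fact that at least one of $|a+b|$ and $|a-b|$ is $\ge|b|$.

\step{Part b) Step 1:} $\gamma_*\le\chi-\frac1\beta$ when $\beta<\infty$.\\
Let $q>\beta$. Condition on $\F_{k-1}$, $|\xi_k|$ and $|\zeta_k|$. The two signs are then independent and uniform. At least one sign of $\xi_k$ makes $|x_k|\ge|\xi_k|$. Given $x_k$, the error $\nu_{k+1}$ is affine in $\zeta_k$ with slope $\mu_kx_k$. So at least one sign of $\zeta_k$ makes $|\nu_{k+1}|\ge\mu_k|x_k\zeta_k|$. Thus
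\[
P\big(|\nu_{k+1}|\ge k^{1/q-\chi}\,\big|\,\F_{k-1}\big)\ge\tfrac14P(|\xi_0\zeta_0|\ge k^{1/q}).
\]
The right side is not summable, because $E|\xi_0\zeta_0|^q=\infty$. By Lemma \ref{BC}, $\gamma_*\le\chi-\frac1q$ a.s. Let $q\downarrow\beta$.

\step{Step 2:} $\gamma_*\le\chi(1-H)$.\\
Put $\ell=\lfloor n^\chi\rfloor$, $Z=\sum_{k\in W_n}z_k$ and $a_{lm}=\sum_{k\in W_n}c_{k-l}c_{k-m}$, with $c_j=0$ for $j<0$. The law of the innovations is unchanged if we reverse the signs of all $\xi_l$ with $l$ odd, or of all $\zeta_m$ with $m$ even, or both. The average of the four resulting copies of $Z$ is
\[
\widetilde Z=\sum_{l\ \rm even}\ \sum_{m\ \rm odd}a_{lm}\xi_l\zeta_m .
\]
Hence $P(|\widetilde Z|\ge t)\le4P(|Z|\ge t)$ for all $t$.

The innovations appearing in $\widetilde Z$ are independent. So $E\widetilde Z^2$ is a positive multiple of $\sum_{l\ \rm even}\sum_{m\ \rm odd}a_{lm}^2$. For $l,m$ in the first half of $W_n$ we have $a_{lm}\ge c\,\ell^{1-2\sigma}$. Also $a_{l,l+1}\ge c_1$ when $l+1\in W_n$. Therefore $E\widetilde Z^2\ge c(\ell^{4-4\sigma}\vee\ell)=c\,\ell^{2H}$ for large $n$.

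Two applications of (\ref{burk}) give $\|\widetilde Z\|_{2p}\ll\|\widetilde Z\|_2$ for $p\in(1,\alpha)$. By the Paley--Zygmund inequality,
\[
P\big(\Delta_n(z)\ge c\,n^{-\chi(1-H)}\big)\ge c\qquad\mbox{for all large }n .
\]
So for $\gamma>\chi(1-H)$, the event $\{\limsup_nn^\gamma\Delta_n(z)=\infty\}$ has positive probability. Since $\Delta_n(\{z_{k+1}\})\le2\Delta_{n+1}(z)$, this event contains its preimage under the shift. By ergodicity it has probability one. Theorem \ref{main} b) applies by the proof of part a), and it gives $\gamma_*\le\gamma$ a.s.

\step{Part c)} Write $\frac1p=\chi+\delta$ with $\delta>0$, and fix an integer $J\ge1$. The numbers $\pi_l=P(\xi_0^2\ge l^{1/p})$ are nonincreasing and not summable. So they are not summable over the multiples $l$ of $J+1$. For such $l$ and $0\le j\le J$, write
\[
x_{l+j}=c_j\xi_l+\sum_{m<l}c_{l+j-m}\xi_m+\sum_{l<m\le l+j}c_{l+j-m}\xi_m .
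\]
Let $G_l$ be the event that the first sum has modulus at most $\frac14c_jl^{1/(2p)}$ for all $j\le J$. Let $G_l'$ be the same event for the second sum. By stationarity, both probabilities tend to one. Moreover, $G_l\in\F_{l-1}$ and $G_l'$ is independent of $\F_l$.

On $G_l\cap G_l'\cap\{\xi_l^2\ge l^{1/p}\}$ we have $\frac12\le|x_{l+j}|/(c_j|\xi_l|)\le\frac32$, and hence $\mu_{l+j}x_{l+j}^2\ge c\,l^\delta$, for $0\le j\le J$. With all other innovations fixed, $\nu_{l+J+1}$ is affine in $\zeta_l$, with slope
\[
\sum_{j=0}^Jc_j\,\mu_{l+j}\,x_{l+j}\prod_{i=j+1}^J(1-\mu_{l+i}x_{l+i}^2).
\]
On the event above and for large $l$, the term $j=0$ has modulus at least $c\,l^{\delta J-1}$. Each other term is smaller than it by a factor $O(l^{-\delta})$. Reversing the sign of $\zeta_l$ changes neither the event nor the slope, and $|\zeta_l|\ge1$. Hence, for large $l$,
\[
P\big(|\nu_{l+J+1}|\ge c\,l^{\delta J-1}\,\big|\,\F_{l-1}\big)\ge\tfrac14\pi_l1_{G_l}.
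\]
Lemma \ref{BC}, applied along the multiples of $J+1$, gives $\gamma_*\le1-\delta J$ a.s. Let $J\to\infty$.\eproof

\subsection{Theorem \ref{indep}}

\noindent{\bf Part a)} Put $\rho=\chi-\frac\chi{q\wedge2}$, so that the last term in (\ref{G}) is $\rho+\chi-\frac1p$. If $p\ge q$, this term exceeds the first, so $G(p,q)=G(q,q)$. We may therefore assume $p\le q$. Fix $\gamma<G(p,q)$.

\step{Step 1:} (B) and (E) hold almost surely.\\
Let $Y_k=\mu_k\|A_k\|1_{k\notin S}\in[0,1]$ and $\delta=\chi\,((p\wedge2)-1)$. Then $E[Y_k|\F_{k-1}]\ll\mu_k$ and $E[Y_k^2|\F_{k-1}]\ll\mu_k^{p\wedge2}$. For $u>0$ we have $e^{uY_k}\le1+uY_k+e^uY_k^2$. Successive conditioning gives
\[
P\Big(\sum_{k\in W_n}Y_k>x\Big)\le\exp\big(-ux+Cu+Ce^un^{-\delta}\big).
\]
With $u=\delta\log n$ and $x$ large, this is summable in $n$. So (B) holds.

Next fix a unit vector $v$ and let $Y_k'=\mu_kv^TA_kv\,1_{k\notin S}\in[0,Y_k]$. We have $E[Y_k'|\F_{k-1}]\ge\mu_k(\lambda-L\mu_k^{p-1})$ and $e^{-uY_k'}\le1-uY_k'+u^2Y_k^2$. Thus, for large $n$,
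\[
P\Big(\sum_{k\in W_n}Y_k'\le\frac\lambda2\Big)\le\exp\Big(-\frac{u\lambda}4+Cu^2n^{-\delta}\Big),
\]
which is summable when $u=n^{\delta/2}$. Apply this to a countable dense set of unit vectors. By (B), the quadratic forms involved are uniformly Lipschitz on the sphere. So (E) holds with $T=1$.

\step{Step 2:} Tails of the amplification.\\
The constants $\kappa,K$ of Theorem \ref{main} depend on the path. However, $\Lambda_n$ can only increase when $\kappa$ is lowered or $K$ is raised, so countably many fixed pairs cover all paths. It thus suffices to prove, for each fixed $(\kappa,K)$, that $\Lambda_1<\infty$ and $n^\gamma\Lambda_n\Delta_n(z)\to0$ a.s.

Since $p>1$, there is a constant $N$ such that, for $n\ge N$,
\[
E\big[1_{n\notin S}+1_{n\in S}(K\mu_n\|A_n\|)^p\,\big|\,\F_{n-1}\big]\le1+K^pL\mu_n^p\le e^{p\kappa\mu_n}.
\]
So for $m\ge N$, $\{\Gamma_{n,m}^p\}_{n\ge m}$ is a nonnegative supermartingale with respect to $\{\F_{n-1}\}$, started at $1$. The maximal inequality gives
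\begin{equation}\label{weak}
P(\Lambda_m>s\,|\,\F_{m-1})\le s^{-p},\qquad s>0,\quad m\ge N .
\end{equation}
In particular $\Lambda_N$, and hence $\Lambda_1$, is finite a.s.

\step{Step 3:} The noise accumulated before an overshoot.\\
Define the $\F_{k-1}$-measurable variable
\[
D_k=\max_{2\le n\le k}e^{-\kappa(t_k-t_n)}n^\gamma\Delta_n(z).
\]
We claim that $\|D_k\|_q\ll k^{\gamma-\rho}$. Let $\Delta_m^*$ be the maximum of $\Delta_n(z)$ over $n\ge2$ in $W_m\cup\{m\}$. All the windows involved lie in $W_m^2$. So (\ref{burk}) gives $\|\Delta_m^*\|_q\ll m^{-\chi}m^{\chi/(q\wedge2)}=m^{-\rho}$.

Put $m_0=k$, and $m_{i+1}=\min W_{m_i}$ while $m_i\ge2$. Then $t_k-t_{m_i}\ge i/2$. Since $m^{\gamma-\rho}e^{\kappa t_m/2}$ is eventually increasing,
\[
\|D_k\|_q\ll\sum_ie^{-\kappa(t_k-t_{m_i})}m_i^{\gamma-\rho}\ll k^{\gamma-\rho}\sum_ie^{-\kappa i/4},
\]
which proves the claim.

\step{Step 4:} Conclusion.\\
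If $\Lambda_n>1$, there is a first $k\ge n$ in $S$, and $\Lambda_n\le e^{-\kappa(t_k-t_n)}K\mu_k\|A_k\|\Lambda_{k+1}$. Therefore
\begin{equation}\label{two}
n^\gamma\Lambda_n\Delta_n(z)\le n^\gamma\Delta_n(z)\ \vee\ K\sup_{k\ge n}\mu_k\|A_k\|D_k\Lambda_{k+1}.
\end{equation}
The first term tends to zero by Proposition \ref{mart}. For the second, condition on $\F_k$ and use (\ref{weak}). Then condition on $\F_{k-1}$ and use Step 3, recalling that $p\le q$. For $\eta>0$ and $k\ge N$ this gives
\[
P\big(\mu_k\|A_k\|D_k\Lambda_{k+1}>\eta\big)\le\eta^{-p}L\mu_k^p\,ED_k^p\ll k^{-p(\chi+\rho-\gamma)} .
\]
This is summable because $\gamma<\rho+\chi-\frac1p$. So (\ref{two}) tends to zero a.s., and Theorem \ref{main} a) completes the proof.

\step{Part b)} Part a) applies for all $p\in(1,\alpha)$ and $q\in(1,\beta\wedge2\alpha)$. Hence $\gamma_*\ge G(\alpha,\beta\wedge2\alpha)=G(\alpha,\beta)\wedge(\chi-\frac1{2\alpha})$. The number $\chi-\frac1{2\alpha}$ is the mean of $\frac\chi2$ and $\frac{3\chi}2-\frac1\alpha$, both of which are at least $G(\alpha,\beta)$. So $\gamma_*\ge G(\alpha,\beta)$.

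Now put $\rho=\chi-\frac\chi{\beta\wedge2}\le\frac\chi2$. For the reverse inequality it is enough to show
\[
\gamma_*\le\rho,\qquad\gamma_*\le\chi-\tfrac1\beta\ \mbox{ if }\beta<\infty,\qquad\gamma_*\le\rho+\chi-\tfrac1\alpha\ \mbox{ if }\alpha<\infty .
\]
Let $\F_k=\sigma(x_j,\epsilon_j:j\le k)$. We use the identity
\begin{equation}\label{incr}
\nu_{k+1}-\nu_k=\mu_kx_k(\epsilon_k-x_k^T\nu_k).
\end{equation}
We also use that, for all large $t$,
\begin{equation}\label{shift}
\inf_sP(|\epsilon_1-s|\ge t)\ge P(|\epsilon_1|\ge3t).
\end{equation}
This is clear for $|s|\le2t$. For $|s|>2t$, the probability on the left is at least $P(|\epsilon_1|\le t)$, which tends to one.

\step{Step 1:} One large noise value.\\
Let $q>\beta$ and choose $c$ with $P(|x_1|\ge c)>0$. By (\ref{incr}) and (\ref{shift}), for large $k$,
\[
P\big(|\nu_{k+1}-\nu_k|\ge c\,k^{1/q-\chi}\,\big|\,\F_{k-1}\big)\ge P(|x_1|\ge c)\,P(|\epsilon_1|\ge3k^{1/q}).
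\]
The right side is not summable. Lemma \ref{BC} and $q\downarrow\beta$ give $\gamma_*\le\chi-\frac1\beta$.

\step{Step 2:} The error is spread out in every direction.\\
Choose linearly independent points $s_1,\dots,s_d$ in the support of $x_1$. Define $\delta>0$ by $4\delta=\min_{|v|=1}\max_i|v^Ts_i|$, and put $R_0=\delta+\max_i|s_i|$. Take $T>0$ so small that $R_0(e^{2TE|x_1|^2}-1)\le\delta$. Let $G_n\in\F_{n-1}$ be the event that
\begin{itemize}
\item $\sum_{k\in W_n^T}\mu_k|x_k|^2\le2TE|x_1|^2$, and
\item for each $i$, at least $\frac12Tn^\chi P(|x_1-s_i|\le\delta)$ indices $k\in W_n^T$ satisfy $|x_k-s_i|\le\delta$.
\end{itemize}
By the weak law of large numbers, $P(G_n)\to1$. On $G_n$ we have $\|\Phi(n,k+1)-I\|\le\delta/R_0$ for $k\in W_n^T$. So, for every unit vector $v$, at least $cn^\chi$ of the weights
\[
w_k=\mu_kv^T\Phi(n,k+1)x_k
\]
satisfy $|w_k|\ge2\delta\mu_n$. Given $\mathcal X=\sigma(x_k:k\ge1)$, the variable $v^T\nu_n$ is a constant plus the sum of independent terms $\sum_{k<n}w_k\epsilon_k$.

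Let $\mathcal Q(X,\lambda)=\sup_sP(s\le X\le s+\lambda)$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet} states that, for independent $X_k$ and $0<\lambda'\le\lambda''$,
\[
\mathcal Q\Big(\sum_kX_k,\lambda''\Big)\le\frac{C\lambda''}{\lambda'}\Big(\sum_k\big(1-\mathcal Q(X_k,\lambda')\big)\Big)^{-1/2},
\]
with $C$ universal. Fix $\eta\in(0,\frac\chi2)$ and put $R=n^{\chi/(\beta\wedge2)-\eta}$. For $0<\lambda\le R$, take $\lambda'=2\delta\mu_n\lambda$ and $\lambda''=2\delta\mu_nR=2\delta n^{-\rho-\eta}$. On $G_n$ we obtain
\begin{equation}\label{small}
\sup_{|v|=1}\ \sup_s\ P\big(|v^T\nu_n-s|\le\delta n^{-\rho-\eta}\,\big|\,\mathcal X\big)
\le\frac{CR}{\lambda\sqrt{n^\chi\,(1-\mathcal Q(\epsilon_1,\lambda))}} .
\end{equation}
If $\beta\ge2$, fix $\lambda$ with $\mathcal Q(\epsilon_1,\lambda)<1$. The bound is then $O(n^{-\eta})$. If $\beta<2$, take $\lambda=R$. Then (\ref{shift}) gives $1-\mathcal Q(\epsilon_1,R)\ge n^{-\chi+\beta\eta+o(1)}$. In both cases the right side of (\ref{small}) tends to zero.

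Almost surely, $G_n$ occurs for infinitely many $n$, and the set of these $n$ is $\mathcal X$-measurable. By (\ref{small}) and Fatou's lemma, applied conditionally on $\mathcal X$, we have $|\nu_n|>\delta n^{-\rho-\eta}$ infinitely often a.s. Letting $\eta\downarrow0$ gives $\gamma_*\le\rho$.

\step{Step 3:} One large regressor.\\
Let $p>\alpha$. By Lemma \ref{BC}, the $\mathcal X$-measurable set
\[
\mathcal N=\{n:\ G_n\mbox{ occurs and }|x_n|^2\ge n^{1/p}\}
\]
is infinite a.s. For $n\in\mathcal N$ put $v_n=x_n/|x_n|$. By (\ref{incr}),
\[
|\nu_{n+1}-\nu_n|=\mu_n|x_n|^2\,\Big|v_n^T\nu_n-\frac{\epsilon_n}{|x_n|}\Big| .
\]
Given $\mathcal X$, $\epsilon_n$ is independent of $\nu_n$. So (\ref{small}) and Fatou's lemma show that, almost surely, $|\nu_{n+1}-\nu_n|>\delta n^{1/p-\chi-\rho-\eta}$ for infinitely many $n\in\mathcal N$. Letting $\eta\downarrow0$ and $p\downarrow\alpha$ gives $\gamma_*\le\rho+\chi-\frac1\alpha$.\eproof

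\section{Appendix}

We begin with the contraction estimate used in Section 5.

\begin{lemma}\label{contract}
Let $M_1,\dots,M_n$ be symmetric, with $0\le M_k\le I$, $\sum_k\|M_k\|\le B$ and $\sum_kM_k\ge\lambda I$. Then $\|(I-M_n)\cdots(I-M_1)\|^2\le1-\lambda/(1+B)^2$.
\end{lemma}
\proof Let $|v_1|=1$, $v_{k+1}=(I-M_k)v_k$ and $D=\sum_kv_k^TM_kv_k$. Since $M_k^2\le M_k$, we have $|v_{n+1}|^2\le1-D$. By the Cauchy--Schwarz inequality,
\[
|v_k-v_1|\le\sum_j\|M_j\|^{1/2}(v_j^TM_jv_j)^{1/2}\le\sqrt{BD}.
\]
The triangle inequality now gives
\[
\sqrt\lambda\le\Big(\sum_k|M_k^{1/2}v_1|^2\Big)^{1/2}\le\sqrt D+\sqrt B\sqrt{BD}=(1+B)\sqrt D .
\]
Hence $D\ge\lambda/(1+B)^2$.\eproof

\begin{lemma}\label{dyadic}
Let $\theta,\delta>0$. Suppose that $P(|\sum_{k\in J}u_k|>Cn^\theta)\ll|J|\,n^{-1-\delta}$ for all $n$ and all integer intervals $J\subset[1,n]$ with $|J|\le n^\chi$. Then $\Delta_n(u)=O(n^{\theta-\chi}\log n)$ a.s.
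\end{lemma}
\proof Let $n=2^j$. The dyadic intervals in $[1,n]$ of length at most $n^\chi$ have total length at most $(j+1)n$. By the Borel--Cantelli lemma, almost surely for large $j$, the sum over each of them has modulus at most $Cn^\theta$. For $n/2<m\le n$, any subinterval of $W_m$ is a disjoint union of at most $2(j+1)$ of them.\eproof

We use two standard inequalities for martingale differences $\{D_l\}$. The inequality of Burkholder \cite{Bu}, combined with those of Doob and Minkowski, gives for $s>1$
\begin{equation}\label{burk}
\Big\|\max_j\Big|\sum_{l\le j}D_l\Big|\Big\|_s\le C\Big(\sum_l\|D_l\|_s^{s\wedge2}\Big)^{1/(s\wedge2)},
\end{equation}
where $C$ depends only on $s$ and the dimension. Freedman's inequality \cite{Fr} states that, if $X_l\le y$ and $E[X_l|\F_{l-1}]\le0$, then
\[
P\Big(\sum_lX_l\ge t,\ \sum_lE[X_l^2|\F_{l-1}]\le V\Big)\le e^{-t^2/(2(V+ty))}.
\]
Applying it to $(\pm D_l)\wedge y$, for real $D_l$, gives a bound of Fuk--Nagaev type \cite{FN}. For $t,y,V>0$,
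\begin{equation}\label{FN}
P\Big(\Big|\sum_lD_l\Big|>t\Big)\le\sum_lP(|D_l|>y)+P\Big(\sum_lE[D_l^2|\F_{l-1}]>V\Big)+2e^{-t^2/(2(V+ty))}.
\end{equation}

\begin{lemma}\label{tails}
All sums below are finite, and the constants do not depend on the number of terms.

\noindent{\bf i)} Let $\{u_l\}$ be real martingale differences with $E[|u_l|^q|\F_{l-1}]\le L$, where $q>1$. Let the weights satisfy $|w_l|\le L$ and $\sum_l|w_l|\le L\ell$, where $1\le\ell\le n^\chi$. If $\theta>\frac1q\vee\frac\chi2$, there is a $\delta>0$ such that
\[
P\Big(\Big|\sum_lw_lu_l\Big|>n^\theta\Big)\ll\ell\,n^{-1-\delta}.
\]
{\bf ii)} Let $\{(\xi_l,\zeta_l)\}$ be i.i.d.\ pairs of real, zero-mean variables in $L^{2p}$, where $p>1$. Let $\iota_l^2\ge\sum_m(a_{lm}^2+a_{ml}^2)$. Then, for $v\ge1$ and $y>0$ with $y^2\ge\sum_l\iota_l^2$,
\[
P\Big(\Big|\sum_{l\ne m}a_{lm}\xi_l\zeta_m\Big|>2v^2y\Big)\ll y^{-2p}\sum_l\iota_l^{2p}+e^{-cv}.
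\]
\end{lemma}
\proof {\bf i)} If $q\le2$, then (\ref{burk}) and Markov's inequality give the bound $C\ell n^{-q\theta}$. If $q>2$, choose $\theta'$ with $\frac1q\vee\frac\chi2<\theta'<\theta$. Use (\ref{FN}) with $t=n^\theta$, $y=n^{\theta'}$ and $V=C\ell$. The middle term vanishes, and the bound is $C\ell n^{-q\theta'}+2\exp(-cn^{\theta-\theta'})$.

\noindent{\bf ii)} By symmetry it suffices to bound the probability that the part with $m<l$ exceeds $v^2y$ in modulus. This part is $\sum_l\xi_lB_l$, where $B_l=\sum_{m<l}a_{lm}\zeta_m$. It is a martingale for the natural filtration of the pairs. Its conditional variances sum to $(E\xi_0^2)Y^2$, where $Y=(\sum_lB_l^2)^{1/2}$. Note that $EY\le\|Y\|_2\ll y$.

We control $Y$ by the method of Yurinskii \cite{Yu}. As a function of $\zeta_m$, $Y$ is Lipschitz with constant $\iota_m$. So the differences $d_m=E[Y|\F_m]-E[Y|\F_{m-1}]$ satisfy $|d_m|\le\iota_m(|\zeta_m|+E|\zeta_0|)$. Their conditional variances sum to at most $Cy^2$. Applying (\ref{FN}) to $Y-EY$ with $t=vy$ gives
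\[
P(Y>Cvy)\ll y^{-2p}\sum_m\iota_m^{2p}+e^{-cv}.
\]
By (\ref{burk}) and independence, $E|\xi_lB_l|^{2p}\ll\iota_l^{2p}$. A second use of (\ref{FN}), with $D_l=\xi_lB_l$, $t=v^2y$ and $V=Cv^2y^2$, finishes the proof.\eproof

\begin{lemma}\label{BC}
Let $\{E_n\}$ be events adapted to a filtration $\{\F_n\}$. Suppose $P(E_n|\F_{n-1})\ge\pi_n1_{G_n}$ for large $n$, where the numbers $\pi_n\ge0$ are not summable and $P(G_n)\to1$. Then infinitely many $E_n$ occur a.s.
\end{lemma}
\proof The ratio $\sum_{n\le N}\pi_n1_{G_n^c}\big/\sum_{n\le N}\pi_n$ tends to zero in $L^1$, and hence almost surely along a subsequence. So $\sum_n\pi_n1_{G_n}=\infty$ a.s., and L\'evy's conditional Borel--Cantelli lemma applies.\eproof

\end{document}
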